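# A quantized index that distinguishes the weakly and strongly interacting Bose glasses in a quasiperiodic lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ground state of the interacting Aubry–André model. At almost every chemical potential in the insulating regime, we prove that bosons enter or leave a long chain of $L$ sites exactly $2pL+\text{const}$ times during one cycle of the lattice phase, with $p$ an integer. This index equals one in the strongly interacting Bose glass and becomes arbitrarily large in the weakly interacting one. Although the strongly interacting glass has no charge gap, its response to lattice modulation vanishes faster than any power of the frequency.

---

Bosons in a disordered one-dimensional lattice are expected to be insulating at both weak and strong repulsion [1,2]. Both insulators are gapless, and both are called Bose glasses. D'Errico *et al.* [3] observed the two regimes in a quasiperiodic lattice and identified the strongly interacting glass by modulation spectroscopy. They noted that it was unsettled whether the two glasses are distinguishable phases. Their spectra also left open how the absorption vanishes at low frequency.

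Numerical phase diagrams [4,5] rely on compressibility, stiffness and coherence, which are qualitatively the same in the two glasses. The closest rigorous localization results we know concern impenetrable bosons [6] and fermions with small hopping and small interaction [7]. The modulation spectrum has been calculated at infinite repulsion and in the atomic limit [8]. An exponentially small conductivity has been argued for free particles in the Maryland model [9], and the free Aubry–André response has recently been studied numerically [10]. The closest precedent for our index is Avila's acceleration [11], a single-particle integer that Han and Schlag related to the zeros of finite determinants in the complex phase [12]. That theory uses transfer matrices and analyticity, which are unavailable at finite repulsion.

In this work we construct an integer index for the interacting chain, with no small parameter, and show that it takes different values in the two glasses. We then use it to bound the low-frequency absorption. The proofs are in the Supplementary material.

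We consider the Hamiltonian of Ref. [3] at zero temperature and without the trap, on an interval $B$ with open ends:

$$
H_B=-J\sum_x(b_x^\dagger b_{x+1}+\text{h.c.})+\Delta\sum_x\cos 2\pi(\theta+\beta x)\,n_x+\frac U2\sum_x n_x(n_x-1).
$$

Here $J,\Delta,U>0$, and $\theta\in\mathbb R/\mathbb Z$ is the relative phase of the two lattices. We assume $\beta$ is Diophantine: the distance $\|k\beta\|$ to the integers is bounded below by a constant times a negative power of $k$. This holds for almost every $\beta$.

Let $E_N(\theta)$ be the lowest energy with $N$ bosons. We call $\lambda_N=E_N-E_{N-1}$ the *levels* of $B$. A *crossing* is a pair $(N,\theta)$ with $\lambda_N(\theta)=\mu$. At a crossing, one boson enters or leaves the ground state. We write $\nu_L$ for the number of crossings of $[1,L]$.

We measure coherence through the propagator. Let $\hat H$ be $H_B-\mu N$ minus its ground-state energy, and set

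$$
G_B(x,y;t)=\begin{cases}\langle b_xe^{-t\hat H}b_y^\dagger\rangle,&t>0,\\ \langle b_y^\dagger e^{t\hat H}b_x\rangle,&t<0,\end{cases}
\qquad g_B(x,y)=\int G_B(x,y;t)\,dt .
$$

Let $\chi_B$ be $Jg_B$ evaluated between the two ends of $B$. It is the static response of one end to a source of bosons at the other. We call $\mu$ *insulating* if the phase average of $\min(1,\chi_{[1,L]})$ decays faster than any power of $L$.

**Theorem 1.** *For almost every insulating $\mu$ there is an integer $p\ge0$ such that*

$$
\nu_{L+1}-\nu_L=2p\qquad\text{for all sufficiently large }L .
$$

*Moreover:*

*(a) The phase average of $\langle b_x^\dagger b_y\rangle$ is at most $\exp(-|x-y|^{c})$ at large distance, for some $c>0$, uniformly in the length of the chain.*

*(b) If $p\ge1$, there is no charge gap: the density is not constant on any neighborhood of $\mu$.*

*(c) The index is stable. In any bounded window, consider the insulating $\mu$ at which a change of $(J,\Delta,U)$ destroys the insulator or alters $p$. Their measure tends to zero with the size of the change.*

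An insulator with $p\ge1$ is therefore a Bose glass in the sense of Ref. [3]. The meaning of $p$ is clearest at $J=0$. The $(k+1)$-th boson enters a site when $\Delta\cos2\pi(\theta+\beta x)+kU=\mu$, so each partially filled layer contributes two crossings per site. Theorem 1 says that an integer count survives tunneling throughout the insulating regime.

To evaluate it, let $\Sigma_m$ be the spectrum of the single-particle Aubry–André chain with hopping $(m+1)J$. For $\Delta>2(m+1)J$ its measure is $2\Delta-4(m+1)J$ [13]. Let $E_0=\min\Sigma_0$.

**Theorem 2.**

*(a) Strong interaction. Let $m\ge0$ be an integer and $\Delta>2(m+1)J$. For $\mu\in mU+\Sigma_m$, outside a set whose measure tends to zero as $U\to\infty$, the chain is insulating with $p=1$.*

*(b) Weak interaction. Let $\Delta>2J$, $0<\epsilon<1$, and let $U$ be sufficiently small. For $\mu\in[E_0,E_0+U^\epsilon]$, outside a set of measure at most $U^3$, the chain is insulating with*

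$$
p\ge\Big\lfloor\frac{\mu-E_0}{10\,U}\Big\rfloor .
$$

*(c) Weak tunneling. Fix $U$, $\Delta$ and a bounded window of $\mu$. Outside a set whose measure tends to zero as $J\to0$, the chain is insulating with $p=\#\{k\ge0:|\mu-kU|<\Delta\}$.*

Both glasses thus exist for every $\Delta>2J$, and their indices differ. For small $\epsilon$, the window in (b) reaches arbitrarily high density as $U\to0$. By (c), every value of $p$ occurs.

We turn to lattice modulation, which couples to $\mathcal K=\sum_x(b_x^\dagger b_{x+1}+\text{h.c.})$. In linear response, the absorbed power is proportional to $\omega\,dS/d\omega$, where

$$
S(\omega)=\limsup_{L\to\infty}\frac1L\int d\theta\sum_{0<\omega_\alpha\le\omega}|\langle\alpha|\mathcal K|0\rangle|^2
$$

and $\omega_\alpha$ are the excitation energies of $[1,L]$. The experiment of Ref. [3] also averages over $\theta$.

**Theorem 3.** *There is $a>0$, depending only on $\beta$, such that for almost every insulating $\mu$ with $p\le1$,*

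$$
S(\omega)\le\exp(-\omega^{-a})\qquad\text{for all sufficiently small }\omega .
$$

This applies to the strongly interacting glass at finite $U$. Absorption requires a soft particle and a soft hole, and for $p=1$ the arithmetic of $\beta$ keeps them far apart. A low-frequency spectrum that looks gapped is therefore no evidence against a quasiperiodic Bose glass.

In conclusion, a quantized and stable index distinguishes the two Bose glasses of the quasiperiodic chain. The results have several limits. The index is defined only for almost every $\mu$, and we do not claim that a smooth boundary separates the glasses. The thresholds on $U$ in Theorem 2 are not numerical, so we do not show that they include the experimental values. We do not treat the intervening superfluid, random disorder, finite temperature, or the absorption for $p\ge2$.

## Supplementary material

**Conventions and a priori bounds.** We choose units with $J,\Delta\le1$. The chemical potential ranges over a bounded window, throughout which an integer $Q$ satisfies $Q\ge2+(|\mu|+4)/U$. In Lemmas 2–5, the word "large" and all exponents depend only on $\beta$.

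We write $h_B$ for the one-particle Hamiltonian, $N_B$ for the ground-state particle number, and $d_B$ for the distance from $\mu$ to the nearest level of $B$. Translating an interval by $x$ is equivalent to shifting $\theta$ by $x\beta$. An *arc* is an interval of phases.

The Diophantine condition and continued fractions give an integer $\kappa\ge2$ with the following property:

(D) For each integer $P\ge2$, we have $\|k\beta\|>P^{-\kappa}$ for $1\le k\le P$. Any $P^\kappa$ consecutive points $\theta+x\beta$ meet every arc of length $1/P$.

By the Perron–Frobenius theorem, the lowest state in each number sector is unique and positive. Hence the levels are analytic in $\theta$, and $G_B$ is nonnegative and symmetric in $x,y$.

A ground state satisfies $\langle b_x^\dagger[\hat H,b_x]\rangle\ge0$. At a site of maximal density $\rho$, this gives $U\rho(\rho-1)\le(|\mu|+3)\rho$. Thus $\langle n_x\rangle+1\le Q$ for chemical potentials within distance 1 of the window, and

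$$
G_B(x,y;t)\le Qe^{-d_B|t|},\qquad g_B(x,y)\le 2Q/d_B. \tag{S1}
$$

**Comparison inequalities.** The first lemma adapts the Simon–Lieb inequality [14] to bosons. It uses the classical exchange of alternating paths between two matchings [15].

**Lemma 1.** *The levels are nondecreasing in $N$. If $x\in B\subset\Lambda$, $y\in\Lambda$ and $d_B,d_\Lambda>0$, then*

$$
|G_\Lambda(x,y;t)-G_B(x,y;t)|\le J\sum_{(u,u')}\int ds\,G_B(x,u;t-s)\,G_\Lambda(u',y;s). \tag{S2}
$$

*The sum runs over bonds of $\Lambda$ with $u\in B$ and $u'\notin B$, and $G_B=0$ if $y\notin B$. For four time-ordered space-time points,*

$$
|\langle \mathrm T\,b_1b_2^\dagger b_3b_4^\dagger\rangle-G(1,2)G(3,4)|\le G(1,4)G(3,2). \tag{S3}
$$

*Proof.* Consider a finite bipartite graph of rows and columns, with edge weights $w_{rc}\ge0$. Let $Z(\cdots)$ be the total weight of perfect matchings after deleting the listed vertices. Let $Z'$ be the same quantity with a set $\Gamma$ of edges removed. For a column $u$ and a row $v$, we claim that

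$$
|Z(u,v)Z'-Z'(u,v)Z|\le\sum_{rc\in\Gamma}Z'(u,r)\,w_{rc}\,Z(c,v). \tag{S4}
$$

Each product on the left counts pairs of matchings whose union contains an alternating path from $u$ to $v$. When this path avoids $\Gamma$, exchanging the matchings along it is a weight-preserving bijection between the two products. Those terms cancel.

In the remaining terms, follow the path from $u$ for the first product and from $v$ for the second. In both cases, edges of the unprimed matching are traversed from row to column. Let $rc$ be the first edge of $\Gamma$ encountered. Exchange the matchings along the preceding segment and delete $rc$. The result is a pair counted by $Z'(u,r)Z(c,v)$.

Each of these two maps is injective, because the exchanged segment is the alternating path ending at $r$. Both remainders therefore lie between zero and the right side of (S4), which proves the claim. Adding a single edge $rc$ of infinitesimal weight gives

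$$
|Z(u,v,r,c)Z-Z(u,v)Z(r,c)|\le Z(u,r)Z(c,v). \tag{S5}
$$

We now represent the bosons by matchings. Divide an imaginary-time circle of length $T\in U^{-1}\mathbb N$ into steps $\delta=1/(\Omega U)$, and give each site $\Omega$ slots. Each triple (site, time, slot) supplies a row and a column, joined by an edge of weight 1. Join the column $(y,k,j)$ to the row $(x,k+1,i)$ with weight $[1-\delta(h_\Lambda-\mu)]_{xy}/\Omega$. This weight is nonnegative for large $\Omega$.

Perfect matchings are then families of closed worldlines that never share a slot. Summing over slots gives $n$ bosons on one site the factor

$$
\prod_{j<n}(1-j/\Omega)=e^{-\delta Un(n-1)/2+O(\delta^2)} .
$$

This factor never exceeds $e^{-\delta Un(n-1)/2}$, which dominates the sum over particle numbers. Trotter's formula therefore gives $Z\to\operatorname{Tr}e^{-T(H-\mu N)}$ as $\Omega\to\infty$. Deleting a row and a column opens one worldline. Thus $\Omega Z(u,v)/Z$ tends to the thermal propagator, and $\Omega^2Z(u,v,r,c)/Z$ tends to the four-point function.

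Take $\Gamma$ to be the hopping edges across the boundary of $B$. Each time step has $\Omega^2$ such edges per bond and direction, each of weight $\delta J/\Omega$. Hence (S4) and (S5) become the thermal versions of (S2) and (S3). Terms in which $r$ and $u$, or $c$ and $v$, belong to the same triple are smaller by a factor $\delta$.

Since $d_B,d_\Lambda>0$, the thermal propagators decay exponentially on the time circle, uniformly for large $T$. We may therefore let $T\to\infty$ under the integrals.

For the ordering of levels, use an open time interval. Attach $N+1$ identical source columns to its first layer and $N+1$ identical sink rows to its last. Deleting two sources and two sinks in (S5) gives $Z_{N+1}Z_{N-1}\le2Z_N^2$. In the continuum limit, $Z_N$ is the expectation of $e^{-T(H-\mu N)}$ in the positive vector $(\sum_xb_x^\dagger)^N|\text{vac}\rangle$. Letting $T\to\infty$ gives $E_{N+1}+E_{N-1}\ge2E_N$. ∎

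We need three consequences. First, (S1) and (S2) give

$$
|G_\Lambda(x,y;t)-G_B(x,y;t)|\le Q\sum_{(u,u')}g_B(x,u). \tag{S6}
$$

Second, first-order perturbation theory and (S3) give

$$
|\partial_\theta g_B(x,y)|\le2\pi\sum_zg_B(x,z)g_B(z,y). \tag{S7}
$$

Third, suppose all subintervals of $B$ have $d\ge D$. Let $Y_1,\dots,Y_k$ be intervals strictly between $x$ and $y$, separated from each other by at least one site. Then

$$
g_B(x,y)\le(2Q/D)^{k+1}\prod_i\chi_{Y_i}. \tag{S8}
$$

To see this, take $x<y$, let $Y_k=[z,z']$ be the rightmost interval, and let $B'$ be the part of $B$ up to $z'$. Apply the time integral of (S2) to $B'\subset B$ and then to $Y_k\subset B'$. This gives

$$
g_B(x,y)\le Jg_B(z'+1,y)\,\chi_{Y_k}\,g_{B'}(x,z-1).
$$

Iterating and using (S1) proves (S8).

**Transversality of the levels.** Call $\mu$ *$L$-regular* if the following holds at every $\theta$. All levels of all subintervals of $[1,L]$ that lie within $L^{-40}$ of $\mu$ have slopes of one common sign and of modulus at least $L^{-10}$.

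**Lemma 2.** *For large $L\ge Q$, the values of $\mu$ that are not $L$-regular have measure at most $L^{-5}$.*

*Proof.* At chemical potential $\lambda_N$, the number $N$ is a ground-state particle number. So only levels with $N\le QL\le L^2$ matter, and there are at most $L^4$ of them.

Perturbation theory gives $|E_N'|\le2\pi N$ and $E_N''\le4\pi^2N$. By periodicity, $\int|E_N''|\le8\pi^2N$. Hence

$$
|\lambda'|\le4\pi L^2,\qquad\int|\lambda''|\,d\theta\le16\pi^2L^2 .
$$

Put $\delta=L^{-10}$ and $\varepsilon=L^{-40}$. For any one or two levels, divide the circle into $O(L^2/\delta)$ arcs on which each slope varies by at most $\delta/2$.

The arcs containing a point with $|\lambda'|<\delta$ have images under $\lambda$ of total length at most $2\delta$. The $\varepsilon$-neighborhoods of these images, summed over all levels, have measure at most $2L^{-6}+O(L^{-24})$.

Next suppose that two levels have opposite slopes of modulus at least $\delta$ at a point of an arc. Their difference then has slope of modulus at least $\delta$ on the whole arc. So they are within $2\varepsilon$ of each other only on a subarc of length at most $4\varepsilon/\delta$. This excludes a set of $\mu$ of measure $O(L^2\varepsilon/\delta)$. Summing over arcs and pairs gives $O(L^{-8})$. ∎

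The values of $\mu$ that fail to be $L$-regular for some $L\ge P$ thus have measure at most $P^{-4}$. In particular, almost every $\mu$ is $L$-regular for all large $L$. An $L$-regular $\mu$ has three properties.

(R1) A level within $\varepsilon\le L^{-40}$ of $\mu$ at $\theta$ has a crossing within $L^{10}\varepsilon$ of $\theta$.

(R2) On an arc of length $L^{-43}$, all crossings of all subintervals have the same direction, and no level crosses twice. This follows from the bound on $|\lambda'|$. There are therefore at most $L^{48}$ crossings in total.

(R3) Let $D_L=\min_{B\subset[1,L]}d_B$. For $\varepsilon\le L^{-40}$, the set $\{D_L<\varepsilon\}$ is covered by $L^{48}$ arcs of total length at most $L^{59}\varepsilon$. In particular, $D_L\ge L^{-60}$ on some arc of length $L^{-49}$.

**Weak links.** A *link of order $(P,R)$* consists of a length $\ell\le P$ and a closed arc of length $1/P$ on which $d_{[1,\ell]}>0$ and $\chi_{[1,\ell]}\le e^{-R}$. By (D), for every $\theta$, any $2P^\kappa$ consecutive sites then contain an interval $Y$ with $\chi_Y\le e^{-R}$. The next step is a multiscale induction in the spirit of Ref. [16].

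**Lemma 3.** *There are $A,K,c>0$ with the following property. Let $P\ge Q$ be large, let $\mu$ be $L$-regular for all $L\ge P$, and suppose there is a link of order $(P,A\log P)$. Then, for every $\theta$ and every $r\ge P^K$, any $r$ consecutive sites contain an interval $Y$ with $\chi_Y\le e^{-r^c}$.*

*Proof.* Put $A=248(\kappa+1)$, $L=P^{2\kappa+2}$ and $R=A\log P=124\log L$. On the arc from (R3), we have $2Q/D_L\le L^{62}=e^{R/2}$.

The interior of $[1,L]$ contains $k\ge L^{1/2}+1$ separated intervals with $\chi_Y\le e^{-R}$. By (S8), on that arc,

$$
\chi_{[1,L]}\le e^{-R(k-1)/2}\le e^{-L^{1/2}} .
$$

This is a link of order $(P',P'^{1/98})$ with $P'=P^{98(\kappa+1)}$. Since $P'^{1/98}\ge A\log P'$, the step can be repeated indefinitely. Each scale is a fixed power of the previous one. For a given $r$, use the largest scale $P'$ with $2P'^\kappa\le r$. ∎

Combine Lemma 3 with (S8), and use (R3) with $\varepsilon=e^{-s^c/4}$. We obtain the following statement for sufficiently large $s$:

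(L) In a window whose length is at most a fixed power of $s$, every subinterval $B$ satisfies $g_B(x,y)\le e^{-s^{c/2}}$ for $|x-y|\ge s$, outside a set of phases of measure $e^{-s^{c/2}}$.

Thus $\mu$ is insulating. Now apply (S6) to the sites of $\Lambda$ that are closer to $x$ than $y$ is. For large $|x-y|$, this gives

$$
\int d\theta\,\sup_tG_\Lambda(x,y;t)\le e^{-|x-y|^{c/3}}, \tag{S9}
$$

uniformly in $\Lambda$.

Conversely, almost every insulating $\mu$ satisfies the hypothesis of Lemma 3. Put $A'=49A+125$. For large $L$, Markov's inequality gives $\chi_{[1,L]}\le L^{-A'}$ outside a set of phases of measure $L^{-A'}$. On the arc from (R3), equations (S1) and (S7) make $\chi_{[1,L]}$ Lipschitz with constant $L^{124}$. Hence $\chi_{[1,L]}\le L^{-49A}$ on the whole arc, which is the required link with $P=L^{49}$. In particular, (S9) proves Theorem 1(a).

**Quantization.** Let $s_I(B)$ denote the number of crossings of $B$ in an arc $I$.

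**Lemma 4.** *Let $M\ge Q$ be large and let $\mu$ be $M$-regular. Suppose that, for every $\theta$, any $r$ consecutive sites contain an interval with $\chi_Y\le M^{-300}$. Put $w=2r+4$. The circle can be divided into arcs $I$ of length at most $M^{-43}$ on which*

$$
s_I(B\cup B')+s_I(B\cap B')=s_I(B)+s_I(B') \tag{S10}
$$

*for all intervals $B,B'\subset[1,M]$ with $|B\cap B'|\ge w$.*

*Proof.* By (R3), we can choose all endpoints of the arcs to satisfy $D_M\ge M^{-110}$. Fix such a phase. We may assume that $B$ extends further left and $B'$ further right. Split their overlap at its midpoint.

For a site $x$ left of the midpoint, compare $\langle n_x\rangle$ in $B\cup B'$ and in $B$. If $x\in B'$, also compare it in $B'$ and in $B\cap B'$. Each comparison changes only the right end, and a weak interval $Y$ lies between $x$ and that end. By (S6) and (S8), each difference is at most

$$
Q(2QM^{110})^2M^{-300}\le4M^{-77}.
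$$

For sites right of the midpoint, compare left ends instead. Summing over sites gives

$$
|N_{B\cup B'}+N_{B\cap B'}-N_B-N_{B'}|<1 .
$$

This integer therefore vanishes at both endpoints of $I$. By (R2), all four particle numbers change in the same direction along $I$. Their changes are thus the four crossing numbers, with one common sign. ∎

Under the hypothesis of Lemma 3, take $M=L$, $B=[1,L-1]$, $B'=[2,L]$ and $r=\lfloor(L-6)/2\rfloor$. Summing (S10) over the arcs gives $\nu_L+\nu_{L-2}=2\nu_{L-1}$ for large $L$.

Each $\nu_L$ is nonnegative, and it is even because upward and downward crossings are equally numerous. After increasing $K$, we conclude that

$$
\nu_L=\nu_{L_0}+2p(L-L_0)\qquad\text{for }L\ge L_0=P^K, \tag{S11}
$$

with an integer $p\ge0$. This is the main assertion of Theorem 1.

The index also limits the number of crossings that an isolated region can have.

**Lemma 5.** *Assume (S11) and the hypotheses of Lemma 4, with $M\ge L_0$. Let $\sigma\ge M^{-43}$, and let $B$ be an interval with $2w\le|B|\le M$ and $\|k\beta\|>4\sigma$ for $1\le k\le|B|$. Call its first $w$ sites and its last $w$ sites its buffers.*

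*Suppose neither buffer has a crossing within $2\sigma$ of $\theta_0$, while $B$ has $j$ crossings of one direction within $\sigma$ of $\theta_0$. Then*

$$
p\ge j\,(1-|B|/M)-L_0^{48}/M .
$$

*Proof.* Consider all translates $B+x\subset[1,M]$. The translate $B+x$ has $j$ such crossings within $\sigma$ of $\theta_0-x\beta$.

Fix an arc $I$ from Lemma 4, and keep the translates for which this neighborhood meets $I$. Their central phases differ by at most $3\sigma$, so these translates are disjoint. Their buffers have $s_I=0$.

Apply (S10) successively with each buffer as the overlap. This writes $s_I([1,M])$ as a sum of nonnegative terms that includes every retained $s_I(B+x)$.

Summing over arcs, $[1,M]$ has at least $j(M-|B|)$ crossings of the given direction. Hence $\nu_M\ge2j(M-|B|)$. On the other hand, (R2) and (S11) give $\nu_M\le L_0^{48}+2pM$. ∎

**Absence of a charge gap.** Let $F_B(\theta,\mu)=\min_N(E_N-\mu N)$ and $F_L=F_{[1,L]}$. Joining two adjacent intervals lowers $F$ by an amount between $0$ and $2Q$. The phase average of $F_L$ is therefore $Lf(\mu)+O(1)$, where $-f'$ is the density.

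Suppose the density is constant on $(\mu_0-3\eta,\mu_0+3\eta)$. Then the second difference of the averaged $F_L$, at $\mu_0$ with step $2\eta$, is $O(1)$. Each level within $\eta$ of $\mu_0$ contributes at most $-\eta$ to this difference, and no level contributes positively. The mean number of such levels is thus $O(1)$.

The joining bound also gives $F_L(\theta+x\beta)-F_L(\theta)=O(x)$. Moreover, $F_L$ is Lipschitz in $\theta$ with constant $O(L)$. By (D), its oscillation over $\theta$ is $O(P^\kappa+L/P)$ for every $P$, and hence $o(L)$.

At a crossing, the energies of sectors $N$ and $N-1$ both touch $F_L$ from above. Their second derivatives in $\theta$ are at most $O(L)$. Their slopes are therefore $O(\sqrt{L\operatorname{osc}F_L})=o(L)$, since otherwise they would fall below $\min_\theta F_L$. Consequently,

$$
\int_{\mu_0-\eta}^{\mu_0+\eta}\nu_L\,d\mu=\int d\theta\sum_{|\lambda_N-\mu_0|<\eta}|\lambda_N'|=o(L).
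$$

Fatou's lemma gives $p=0$ at almost every insulating $\mu$ in a plateau. This proves Theorem 1(b).

**Stability.** Consider a sequence of couplings with bounded $Q$, and make two assumptions:

- On each fixed interval, the levels near $\mu$ converge uniformly to piecewise analytic functions, and $\chi$ converges uniformly on closed arcs without limiting crossings.
- For the values of $\mu$ considered, the limit has links of order $(P,1+A\log P)$ for arbitrarily large $P$.

Given $\delta>0$, choose a large $P_1\ge Q$ with $P_1^{-4}<\delta$. Choose $P_2$ so that a limiting link exists with $P_1\le P\le P_2$, except on a set of $\mu$ of measure $\delta$. For each member of the sequence, also discard the $\mu$ that fail to be $L$-regular for some $L\ge P_1$. These have measure less than $\delta$.

For the remaining $\mu$, the link eventually persists. The chain is then insulating, and (S11) holds from $L_0=P_2^K$ onward.

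For almost every $\mu$ and each fixed $L\ge L_0$, the limiting levels have finitely many crossings, all transversal. Uniform convergence produces a crossing near each of them and none elsewhere. By (R2), it produces only one near each. So $\nu_L$ eventually equals its limiting value $\nu_L^\infty$.

These eventual statements hold pointwise in $\mu$. Any finite number of them therefore fail only on sets of vanishing measure. Since $\delta$ is arbitrary, Theorem 1(c) follows.

The same argument proves Theorem 2(c). At $J=0$ the levels are the ordered values of $\Delta\cos2\pi(\theta+\beta x)+kU$, so $\nu_L^\infty=2L\,\#\{k\ge0:|\mu-kU|<\Delta\}$ for almost every $\mu$. A single site supplies the link, because its $\chi$ is at most $2JQ/d$ by (S1).

**Strong interaction.** Write $\mu=mU+\mu'$ and $J'=(m+1)J$. Then $Q$ stays bounded as $U\to\infty$.

On a fixed interval, degenerate perturbation theory restricts the occupations to $m$ and $m+1$, with hopping $J'$. This is the extended fermionization of Ref. [17]. The levels near $mU$, shifted by $-mU$, converge to the eigenvalues of the free chain $h'$ with hopping $J'$.

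At the two ends, the Jordan–Wigner strings reduce to a fixed parity. The particle and hole parts of $g$ then add up to plus or minus the free resolvent. Hence

$$
\chi_{[1,\ell]}\longrightarrow J'^{\,\ell}/|\det(h'_{[1,\ell]}-\mu')| .
$$

The determinant is a trigonometric polynomial of degree $\ell$, whose leading coefficient has modulus $(\Delta/2)^\ell$. Jensen's formula gives Herman's bound [18], valid for any hopping and energy:

$$
\int\log|\det|\,d\theta\ge\ell\log(\Delta/2). \tag{S12}
$$

By Bernstein's inequality, $|\det|\ge\frac12(\Delta/2)^\ell$ on an arc of length $1/(2\pi\ell)$. Since $\Delta>2J'$, this provides the required links with $P=7\ell$, and the stability argument applies.

The degree also gives $\nu_L^\infty\le2L$. Taking $L=3L_0$ in (S11) yields $p\le1$.

To exclude $p=0$, it suffices to show that $\nu_L^\infty$ is unbounded for almost every $\mu'\in\Sigma_m$. We use the classical coboundary argument [19].

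The Lyapunov exponent of $h'$ is positive [18]. By Oseledets' theorem, for almost every $\theta$ there is a solution at energy $\mu'$ that decays at $+\infty$, unique up to scale. Let $v(\theta)\in\{0,1\}$ indicate a node of this solution on the bond $(0,1)$. By Sturm oscillation, the number of eigenvalues of $h'_{[1,L]}$ below $\mu'$ is

$$
\sum_{x=1}^Lv(\theta+x\beta)+O(1).
$$

Thus $\bar v=\int v\,d\theta$ is the integrated density of states.

If $\nu_L^\infty$ is bounded, these sums differ from $L\bar v$ by a bounded amount. Then $v-\bar v=\phi(\theta+\beta)-\phi(\theta)$ for some real $\phi\in L^2$. The function $e^{2\pi i\phi}$ is an eigenfunction of the rotation by $\beta$, with eigenvalue $e^{-2\pi i\bar v}$. This forces $\bar v\in\mathbb Z+\beta\mathbb Z$.

The integrated density of states takes each value at most twice on $\Sigma_m$, so only countably many $\mu'$ are affected. For every other $\mu'$, some $L>L_0$ has $\nu_L^\infty>2L_0\ge\nu_{L_0}^\infty$, which rules out $p=0$. Theorem 2(a) follows.

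**Weak interaction.** Let $\eta=\mu-E_0\le U^\epsilon$. Constants in this part are independent of $U$ and $\mu$.

For Diophantine $\beta$ and $\Delta>2J$, the single-particle integrated density of states $\mathcal N$ is $\frac12$-Hölder continuous [20]. Deleting every $(\ell+1)$-th site and using the min–max principle gives

$$
\operatorname{meas}\{\theta:\lambda_1^{[1,\ell]}\le\mu\}\le(\ell+1)\mathcal N(\mu)\le C\ell\eta^{1/2}. \tag{S13}
$$

If $\lambda_1^B>\mu$, the interval is empty. In that case $g_B=(h_B-\mu)^{-1}$ and $\chi_B=J^{|B|}/\det(h_B-\mu)$ exactly.

Put $\gamma=\frac12\log(\Delta/2J)$ and $\ell=\lceil\log^2U\rceil$. By (S12) and $|\det|\le7^\ell$, we have $|\det|\ge J^\ell e^{\gamma\ell}$ on a set of phases whose measure is bounded below. By (S13), the interval is empty on at least half of that set.

The phases with both properties form a set with at most $2\ell$ boundary points. It therefore contains an arc of length $1/(C\ell)$. On this arc $\chi\le e^{-\gamma\ell}$, which is smaller than any power of $U$. For every $\theta$, such empty weak intervals occur in any $r=(C\ell)^\kappa$ consecutive sites, after enlarging $C$.

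Apply Lemma 3 with $P=Q=\lceil10/U\rceil$. Outside a set of $\mu$ of measure $P^{-4}\le U^3$, the chain is insulating and (S11) holds with $L_0=P^K$. Lemma 4 applies with $M=L_0^{50}$ and the above $r$. It remains to bound $p$ when $\eta\ge10U$.

By (S13), an interval of length $w=2r+4$ is empty on an arc of length at least $1/(2w)$. Apply (D) to the middle third of that arc. For every $\theta$, each site then lies between the buffers of an interval $B$ with two properties:

- Its length is at most a fixed power of $|\log U|$.
- Its buffers stay empty under phase shifts of up to $1/(6w)$.

We claim that some such $B$, at some phase $\theta_0$, has $\lambda_1^B\le E_0+\eta/2$. Take a long interval whose lowest one-particle energy $E$ is below $E_0+\eta/4$. Extend its positive eigenvector $\psi$ by zero, so that $(h-E)\psi\le0$. Choose $B$ around a maximum $x$ of $\psi$.

If $\lambda_1^B>E_0+\eta/2$, then $(h_B-E)^{-1}$ has nonnegative entries. Summing over the two ends $u$ of $B$,

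$$
\psi(x)\le\psi(x)\,J\sum_u(h_B-E)^{-1}(x,u)\le2(8Q/\eta)^2e^{-\gamma\ell}\,\psi(x).
$$

The second inequality is (S8) at chemical potential $E$. There all subintervals of $B$ have $d\ge\eta/4$, and the empty weak intervals have smaller $\chi$ than at $\mu$. For small $U$ the last coefficient is less than one. This contradiction proves the claim.

Now place $N=\lceil\eta/2U\rceil$ bosons in the lowest orbital of this $B$. The trial state gives

$$
F_B\le-N\eta/2+UN(N-1)/2\le-\eta^2/(8U).
$$

Since $F_B\ge-\eta N_B$, at least $\eta/(8U)$ levels lie below $\mu$ at $\theta_0$.

Put $\sigma=U^{\epsilon/3}$. By (S13), $B$ is empty at some phase in $[\theta_0,\theta_0+\sigma]$. All those levels therefore cross upward on this arc.

The lengths $|B|$ and $w$ are bounded by powers of $|\log U|$, so the hypotheses of Lemma 5 hold for small $U$. It gives

$$
p\ge\frac{\eta}{8U}(1-o(1))-o(1)\ge\frac{\eta}{10U},
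$$

which proves Theorem 2(b).

Finally, $\lambda_1^B$ is $2\pi$-Lipschitz in $\theta$. By (D), translates of $B$ with $\lambda_1\le E_0+3\eta/4$ recur every $C\eta^{-\kappa}$ sites. For $\eta$ of order $U^\epsilon$, filling disjoint translates as above shows that the density is at least $\eta^{1+\kappa}/(CU)$. This diverges as $U\to0$ if $\epsilon<1/(1+\kappa)$.

**Excitation spectrum.** Let $\mu$ satisfy the hypothesis of Lemma 3, with $p\le1$. For large $r$, put

$$
w=2r+4,\quad L=w^{50\kappa},\quad M=L^\kappa,\quad\sigma=L^{-2\kappa},\quad\varepsilon=L^{-2\kappa-40}.
$$

By (R2), an interval of length $w$ has a crossing-free arc of length $w^{-48}$. Apply (D) to its middle third. For every $\theta$ and every site $x$, we obtain an interval $B$ of length at most $L$ with two properties:

- Its buffers lie on opposite sides of $[x-r-1,x+r+1]$.
- They have no crossing within $2\sigma$ of $\theta$.

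Suppose two levels of $B$ were within $\varepsilon$ of $\mu$. By regularity and (R1), they would cross in the same direction within $\sigma$ of $\theta$. Lemma 3 supplies the hypothesis of Lemma 4, since $e^{-r^c}\le M^{-300}$. Lemma 5 would then give $p\ge2-o(1)$, a contradiction.

So either adding or removing a boson in $B$ costs at least $\varepsilon$. For any sites in $B$ and $t>0$,

$$
G_B(x',y;t)\,G_B(y',x;-t)\le Q^2e^{-\varepsilon t}. \tag{S14}
$$

Now consider a long chain $\Lambda$. By (S3), each term of the connected correlation of $\mathcal K$ satisfies

$$
|\langle b_x^\dagger b_{x'}\,e^{-t\hat H}\,b_y^\dagger b_{y'}\rangle_{\rm c}|\le G_\Lambda(x',y;t)\,G_\Lambda(y',x;-t),
$$

where $x'=x\pm1$ and $y'=y\pm1$.

For $|x-y|>r$, we use (S9) and $G_\Lambda\le Q$. For $|x-y|\le r$, we use (S6) and (L) to replace $G_\Lambda$ by $G_B$. The error is $O(e^{-r^{c/2}})$ after averaging over phases, and (S14) then applies. Sites within distance $L$ of the ends of $\Lambda$ contribute nothing per site as $|\Lambda|\to\infty$.

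Since $\varepsilon\ge r^{-K'}$ for some $K'$ depending only on $\beta$, we obtain

$$
C(t):=\limsup_{|\Lambda|\to\infty}\frac1{|\Lambda|}\int d\theta\,\langle\mathcal Ke^{-t\hat H}\mathcal K\rangle_{\rm c}\le\text{const}\cdot\big(r\,e^{-t/r^{K'}}+e^{-r^{c/4}}\big).
$$

Choosing $r=\lfloor t^{1/(K'+1)}\rfloor$ gives $C(t)\le e^{-t^{a'}}$ for large $t$, with $a'>0$ depending only on $\beta$. Every excitation below $\omega$ contributes at least $e^{-1}$ times its weight to $C(1/\omega)$. Hence $S(\omega)\le e\,C(1/\omega)$, and Theorem 3 holds for any $a<a'$. ∎
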